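# Short-time scales in the Kramers problem: folding, disappearance and return of the steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kramers calculated the rate at which weak noise drives a particle out of a potential well once quasi-equilibrium has formed. Soskin, Sheka, Linnik and Mannella found that at earlier times the escape flux grows stepwise: its activation energy $S(t)$ has a plateau in every half-period of oscillation. This staircase is known explicitly for a parabolic well and numerically for the first steps in an anharmonic one.

*Does the staircase survive anharmonicity when the friction $\Gamma$ is weak?* We prove that generically it does not. For any absorbing wall below the saddle, the steps are erased at times between many periods and the relaxation time.

For a wall near the bottom we find the whole crossover. The slope of $S(t)$ is given by Kepler's equation with an explicit eccentricity $\epsilon(t)$. Folds appear at $\epsilon=1$, plateaus disappear at $\epsilon=\pi/2$, and smooth steps return at long times. The critical distance from the bottom to the wall vanishes as $\Gamma^{1/4}$.

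## I. INTRODUCTION

Consider the Kramers model [1]

$$\ddot q+\Gamma\dot q+U'(q)=f(\tau),\tag{1}$$

where $f$ is white noise of intensity $2\Gamma T$. The particle starts at rest at the bottom of a smooth well and is absorbed at a wall $q_{aw}>0$. We choose units in which the bottom is at $q=0$, $U(0)=0$ and $\omega_0^2\equiv U''(0)=1$.

As $T\to0$, the probability of absorption by time $t$ is $\exp[-S(t)/T+o(1/T)]$ [2], where

$$S(t)=\min\mathcal S,\qquad \mathcal S=\frac1{4\Gamma}\int_0^t f^2d\tau,\qquad q(0)=\dot q(0)=0,\quad q(t)=q_{aw}.\tag{2}$$

Here $f$ is expressed through the path by (1). The function $S(t)$ is the activation energy of the non-stationary flux [3,4], and all our results concern it. A minimizer is called a *most probable escape path* (MPEP). A *plateau* is an inflection point of $S$ with zero slope, and a *fold* is a jump of the slope.

Let $\Delta U=U(q_{aw})$. We assume that the orbits of the conservative system are closed and encircle no other equilibrium, up to an energy slightly above $\Delta U$. Their frequency is $\omega(E)$. We also make the generic assumption

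$$\beta\equiv\omega'(0)=\tfrac18U''''(0)-\tfrac5{24}U'''(0)^2\neq0 .$$

How does the shape of $S(t)$ depend on anharmonicity as $\Gamma\to0$? The answer has two parts.

1. For a wall near the bottom, one parameter controls the shape of the steps, however the friction, the wall height and the time are related (Theorem 1).
2. For any fixed wall, the oscillation of $dS/dt$ vanishes relative to its mean in the range $1\ll t\lesssim1/\Gamma$ (Theorem 2).

Section II reviews former results. Section III states and proves the new ones. Section IV discusses their limits and use, and Sec. V concludes.

## II. REVIEW OF FORMER RESULTS

Shneidman [5] obtained a smooth growth of the flux on the relaxation time-scale. Soskin, Sheka, Linnik and Mannella [3], building on [6], discovered the steps on the time-scale of a period. For a parabolic well with $\Gamma<2$, the plateaus lie at $t_n=n\pi/\omega_1$, where $\omega_1=(1-\Gamma^2/4)^{1/2}$. At these times $S$ equals

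$$\bar S(t)=\frac{\Delta U}{1-e^{-\Gamma t}}.\tag{3}$$

For a general well, these authors found an infinite sequence of extremals with zero slope, but did not prove that they minimize the action. Their computations for $U=q-q^3/3$ at $\Gamma=0.05$ gave the following scenario. The staircase is smooth up to a critical wall position, where a fold appears near $t_1$. Beyond that position it remains distinctly stepwise.

The review by Soskin and Linnik [4] lists as open problems an accurate description of the oscillating slope and exit velocity, and of the transition to folds. We solve both at weak friction and large step number, where the scenario turns out to be different.

Recent work on underdamped first passage [7] treats a harmonic well with an equilibrium initial state. Switching between optimal paths is well known in stationary non-equilibrium problems [8,9]. The closest mechanism known to us is that of Kogan [10], in which a nonlinear frequency shift produces caustics in a resonantly driven oscillator.

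## III. ACTIVATION ENERGY AT WEAK FRICTION

### A. Equations for the most probable escape path

Put $a=\sqrt{2\Delta U}$, and let $\delta=\Gamma+1/t$ be small. Constants $C,c>0$ do not depend on $\Gamma$ or $t$, nor on $a$ when $a$ is small. The sign $\asymp$ means equality up to such factors.

We use a standard change of coordinate and time that makes free oscillations exactly harmonic:

$$x=\operatorname{sgn}(q)\sqrt{2U(q)},\qquad b(x)=\frac{dq}{dx},\qquad d\tau=b\,d\sigma.\tag{4}$$

Primes on paths denote $d/d\sigma$, and $b_x=db/dx$. Then $v\equiv\dot q=x'$, the wall is at $x=a$, and

$$x''+x=b\,(f-\Gamma v),\qquad \frac1{\omega(E)}=\big\langle b(\sqrt{2E}\cos\vartheta)\big\rangle_\vartheta .\tag{5}$$

In particular, $b(0)=1$ and $b_{xx}(0)=-2\beta$. We write $Z=x+iv$, so that $E=|Z|^2/2$.

Waiting at the bottom costs nothing, so it suffices to minimize over paths that first touch the wall at time $t$. We may further require

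$$\int_0^tf^2d\tau\le Ca^2\delta,\qquad |Z|\le a(1+C\delta^{1/2}).\tag{6}$$

The first bound comes from a trial path that waits and then follows $x=a\chi(\sigma/\ell)\cos(\sigma-\ell)$. Here $\ell=c/\delta$, and $\chi$ rises smoothly from $0$ to $1$ with $\chi'(0)=0$. Given this bound, (5) shows that $Z$ departs from uniform rotation by $O(a\delta^{1/2})$ per turn. If the second bound failed, the wall would therefore have been crossed during the preceding turn.

With (6), the direct method gives the existence of an MPEP. Its Euler–Poisson equation, end condition and first integral are

$$\ddot f-\Gamma\dot f+U''f=0,\qquad f(t)=0,\qquad K\equiv f^2-2\dot f\dot q-2fU'=f(0)^2 .\tag{7}$$

An MPEP cannot touch the wall early, since $f$ would vanish from then on and hence identically. So every MPEP obeys (6).

Rescale the time interval to $[0,1]$. The MPEPs for nearby $t$ then form a compact set, and on an MPEP the $t$-derivative of the action is $-K/4\Gamma$ [4]. By Danskin's theorem on the derivative of a minimum [11], both one-sided derivatives of $S$ exist, and each satisfies

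$$\frac{dS}{dt}=-\frac{K}{4\Gamma}\quad\text{for some MPEP.}\tag{8}$$

Next we subtract the force that drives time-reversed relaxation. Put $g=f-2\Gamma v$, $p=-b(\dot g+\Gamma g)$ and $W=p+ig$. Then

$$\ddot g+\Gamma\dot g+U''g=0,\qquad \int g^2d\tau=\int f^2d\tau-4\Gamma E(t).$$

The equation for $g$ is linear with bounded coefficients. Hence $|W|^2$ is bounded by a constant times the integral of $g^2$ over an adjacent unit interval, and

$$|W|^2\le Ca^2\delta .\tag{9}$$

In the new time, with $\Lambda=\Gamma vg+(g^2-K)/2$, the equations become

$$x'=v,\qquad v'=-x+b(\Gamma v+g),\qquad p'=g-b_x\Lambda,\qquad g'=-p-\Gamma bg .\tag{10}$$

If $\Sigma$ is the final value of $\sigma$, the boundary conditions are

$$Z(0)=0,\qquad x(\Sigma)=a,\qquad (g+2\Gamma v)(\Sigma)=0 .\tag{11}$$

*We now regard $\Sigma$ and $K$ as independent parameters.* Any solution of (10), (11) is an admissible path of real duration $\Theta=\int_0^\Sigma b\,d\sigma$. It is a critical point, at fixed $\Sigma$ and $K$, of $\mathcal A=4\Gamma\mathcal S+K\Theta$, that is, of

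$$\mathcal A[x]=\int_0^\Sigma\Big[\frac{(x''+x)^2}{b}+\Gamma^2b\,x'^2+Kb\Big]d\sigma+\Gamma\big[a^2+x'(\Sigma)^2\big].\tag{12}$$

System (10) has the Hamiltonian $\mathcal F=pv-gx+b\Lambda$. Its value is $(g_0^2-K)/2$, where $g_0=g(0)$. The Hamilton–Jacobi relation $d\mathcal A=\Theta\,dK-2\mathcal F\,d\Sigma$ gives

$$4\Gamma\,d\mathcal S=(K-g_0^2)\,d\Sigma-K\,d\Theta .\tag{13}$$

An MPEP for time $t$ has $K=g_0^2$ and $\Theta=t$.

### B. Wall close to the bottom

#### 1. Shape of the steps

Let $\Omega=|\beta|\Delta U$ be the frequency shift at the wall. Define

$$\epsilon(t)=\frac{\Omega^2}{\Gamma}F\Big(\frac{\Gamma t}2\Big),\qquad F(u)=\frac{u+\frac12\sinh2u-2u^2\coth u}{\sinh^4u}.\tag{14}$$

The function $F$ is positive by (23) below. It behaves as $8u/45$ at small $u$ and as $4e^{-2u}$ at large $u$. Let $D=(dS/dt)/(d\bar S/dt)$ be the normalized slope, taken from either side.

**Theorem 1.** *Let $\Delta U\to0$, $\Gamma\to0$ and $t_0\to\infty$ at arbitrary relative rates, with $\epsilon(t_0)\to\epsilon\in[0,\infty]$. Let $t-t_0$ range over a bounded interval.*

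*If $\epsilon=\infty$, then $D\to1$ uniformly.*

*If $\epsilon<\infty$, there is a phase $M_0$, depending on the parameters, such that with $M=M_0+2(t-t_0)$,*

$$\frac{S(t)-S(t_0)}{|\bar S'(t_0)|}=-(t-t_0)+H(M)-H(M_0)+o(1),\qquad H(M)=\min_\psi\Big[\frac{\cos\psi}2+\frac{(M-\psi)^2}{4\epsilon}\Big].\tag{15}$$

*For $\epsilon=0$ this means $H=\frac12\cos M$. Away from $M\in2\pi\mathbb Z$ the minimizer $\psi$ is unique, and*

$$D=1+\sin\psi+o(1),\qquad M=\psi-\epsilon\sin\psi .\tag{16}$$

*Sufficiently close to the limit, each period of $M$ contains:*

- *(a) for $\epsilon<1$, exactly one plateau and no fold;*
- *(b) for $1<\epsilon<\pi/2$, exactly one plateau and exactly one fold;*
- *(c) for $\epsilon>\pi/2$, exactly one fold and no point of zero slope.*

*Plateaus lie near $M\equiv3\pi/2+\epsilon$ and folds near $M\equiv0$. At a fold, $D$ jumps from $1-\sin\psi_*$ to $1+\sin\psi_*$ up to $o(1)$, where $\psi_*\in(0,\pi)$ solves $\psi_*=\epsilon\sin\psi_*$. In case (c), $|D-1|\le\psi_*/\epsilon+o(1)$ throughout.*

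The function $H$ is the Hopf–Lax solution of $\partial_\epsilon H+(\partial_MH)^2=0$, and the thresholds $1$ and $\pi/2$ are familiar from the steepening of a sinusoidal sound wave [12]. What is new is the reduction of the escape problem to this formula, with the parameter (14).

Physically, an anharmonic path can shift its phase by spending more or less time at high energy. It uses this freedom to avoid unfavourable initial phases. The proof occupies the next three subsections.

#### 2. The family of extremals

Since $\Sigma\asymp t$, we now write $\delta=\Gamma+1/\Sigma$. Set

$$u=\frac{\Gamma\Sigma}2,\quad \phi=\omega_1\Sigma,\quad \rho=\frac{a\Gamma}{\sinh u}\asymp a\delta e^{-u},\quad h=e^{\Gamma(\sigma-\Sigma)/2},\quad R=\frac{\sinh(\Gamma\sigma/2)}{\sinh u},\tag{17}$$

and $x_0=aR\cos(\sigma-\Sigma)$. Below, $o(1)$ is uniform as $a+\delta\to0$, and $\|\cdot\|$ is the norm of $L^2(0,\Sigma)$.

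**Lemma 1.** *For $|K|\le5\rho^2$, problem (10), (11) has exactly one solution with $|W(0)|\le3\rho$. It depends smoothly on $(\Sigma,K)$, and*

$$g_0=\rho[\sin\phi+o(1)],\qquad \partial_\Sigma g_0=\rho[\cos\phi+o(1)],\qquad \partial_Kg_0=O(a/\rho),\tag{18}$$

$$\Theta=\Sigma+O(a/\delta),\qquad \partial_\Sigma\Theta=1+O(a),\qquad \|x-x_0\|=o(a\delta^{-1/2}).\tag{19}$$

*Every MPEP belongs to this family.*

*Proof.* Measure $Z$ in units of $ah(\sigma)$, $W$ in units of $\rho e^{-\Gamma\sigma/2}$, and $K$ in units of $\rho^2$. Note that $\rho e^{\Gamma\sigma/2}\asymp a\delta h$. In these units the terms of (10) fall into three groups.

- The uncoupled linear motions of $Z$ and $W$ have uniformly bounded propagators.
- The linear term $g$ in the equation for $v$ has a coefficient $O(\delta e^{-\Gamma\sigma})$.
- The remaining terms are $(b-1)(\Gamma v+g)$, $\Gamma(b-1)g$ and $b_x\Lambda$. On bounded sets, they and their first derivatives are $O(a\delta h)$.

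The integrals of $\delta e^{-\Gamma\sigma}$ and $\delta h$ over $[0,\Sigma]$ are bounded. By Gronwall's inequality, the scaled solution is therefore within $O(a)$ of the solution for $b\equiv1$. This holds uniformly in $\sigma$, and in $C^1$ with respect to bounded scaled initial data and $K$.

For $b\equiv1$, $Z(0)=0$ and $W(0)=\rho\zeta e^{i\phi}$, direct integration gives

$$Z=a\big[\zeta Re^{i\omega_1(\Sigma-\sigma)}+O(\delta h|\zeta|)\big],\qquad W=\rho e^{-\Gamma\sigma/2}\big[\zeta e^{i\omega_1(\Sigma-\sigma)}+O(\delta|\zeta|)\big].\tag{20}$$

Since $2\Gamma a+\rho e^{-u}=\rho e^u$, the shooting map of the nonlinear system,

$$\zeta\mapsto \frac{x(\Sigma)}a+i\,\frac{(g+2\Gamma v)(\Sigma)}{\rho e^u},$$

is the identity up to $O(a+\delta)$ in $C^1$. It takes the value $1$ at exactly one point of $|\zeta|\le3$, namely at $\zeta=1+O(a+\delta)$. This proves existence, uniqueness, smoothness and the estimate of $g_0$. The estimates of $\Theta$ and $x-x_0$ follow from (20), with $1-\omega_1=O(\Gamma^2)$.

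The same $C^1$ bound controls solutions of the linearized equations with homogeneous end conditions. Such a solution is bounded, in scaled units, by a constant times its scaled initial $Z$-component plus $a$ times the scaled variation of $K$. This gives $\partial_Kg_0=O(a/\rho)$.

For the $\Sigma$-derivatives, write $X=(x,v,p,g)$ and $Y=\partial_\Sigma X+X'$. Because (10) is autonomous, $Y$ solves the linearized equations with homogeneous end conditions. Its initial $Z$-component is $ig_0$, which is $O(\delta)$ in scaled units. Hence $Y=O(\delta)$ in these units, and

$$\partial_\Sigma g_0=-g'(0)+O(\delta\rho)=p(0)+O(\delta\rho),$$

$$\partial_\Sigma\Theta=b(a)+\int b_x\,(Y_x-x')\,d\sigma=b(0)+O\Big(a\delta\int h\,d\sigma\Big)=1+O(a).$$

Finally, suppose that an MPEP has $|W(0)|>2\rho$. As a function of $\Sigma$, $\rho$ decreases from infinity, so $|W(0)|=2\rho(\Sigma_1)$ for some $\Sigma_1<\Sigma$. By (9), $\Sigma_1$ is large. Since $K\le|W(0)|^2$, the initial-value estimate applies on $[0,\Sigma_1]$ and gives $|Z(\Sigma_1)|=2a[1+o(1)]$. This contradicts (6). So every MPEP has $|W(0)|\le2\rho$ and $0\le K\le4\rho^2$. ∎

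#### 3. Response of the duration

Anharmonicity enters at leading order only through $\partial_K\Theta$.

**Lemma 2.** *On the family of Lemma 1, $\rho^2\partial_K\Theta=-\epsilon(\Sigma)+o(1+\epsilon(\Sigma))$.*

*Proof.* Admissible variations $\eta$ satisfy $\eta(0)=\eta'(0)=\eta(\Sigma)=0$. On them define

$$Q(\eta)=\|\eta''+\Gamma\eta'+\eta\|^2=\|\eta''+\eta\|^2+\Gamma^2\|\eta'\|^2+\Gamma\eta'(\Sigma)^2,$$

and let $\|\varphi\|_*=\sup_\eta Q(\eta)^{-1/2}\int\varphi\eta\,d\sigma$ be the dual norm. The Green function of the damped oscillator and its derivative are $O(e^{-\Gamma\sigma/2})$. Young's inequality therefore gives

$$\|\eta\|+\|\eta'\|\le C\delta^{-1}Q^{1/2},\qquad|\eta'(\Sigma)|\le C\delta^{-1/2}Q^{1/2}.\tag{21}$$

In particular, $\|\varphi\|_*\le C\|\varphi\|/\delta$.

On our family, $x$ and $x'$ are $O(a)$, $x''+x=O(a\delta)$ and $K=O(a^2\delta^2)$. The second variation of (12) thus differs from $2Q$ by integrals of

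$$O(a)(\eta''+\eta)^2,\qquad O(a\delta)\,\eta(\eta''+\eta),\qquad O(a\delta^2)(\eta^2+\eta'^2).$$

By (21), $\mathcal A''=2[1+O(a)]Q$ as quadratic forms. Differentiating the stationarity condition in $K$ gives $\mathcal A''(\partial_Kx,\eta)=-\int b_x\eta\,d\sigma$. Hence

$$\partial_K\Theta=\int b_x\,\partial_Kx\,d\sigma=-\tfrac12[1+O(a)]\,\|b_x(x)\|_*^2 .\tag{22}$$

We first compute $\|x_0\|_*$. Let $\xi$ solve $-4\xi''+\Gamma^2\xi=aR$ with $\xi(0)=\xi(\Sigma)=0$:

$$\xi=\frac a{4\Gamma\sinh u}\Big[\Sigma\coth u\,\sinh\frac{\Gamma\sigma}2-\sigma\cosh\frac{\Gamma\sigma}2\Big].$$

Elementary integration gives

$$0<\int_0^\Sigma aR\,\xi\,d\sigma=\frac{a^2F(u)\sinh^2u}{4\Gamma^3}\asymp a^2\delta^{-3}.\tag{23}$$

The lowest Dirichlet eigenvalue of $-4\partial_\sigma^2+\Gamma^2$ is $\asymp\delta^2$, and $\|R^{(j)}\|\le C\delta^{j-1/2}$. It follows that $\|\xi^{(j)}\|\le Ca\delta^{j-5/2}$ and $|\xi^{(j)}|\le Ca\delta^{j-2}$.

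Put $\vartheta=\sigma-\Sigma$ and $\eta_0=\xi\cos\vartheta$. Integrating the bilinear form by parts, we obtain for admissible $\eta$

$$Q(\eta_0,\eta)=\int\big[x_0+(\xi''''-\Gamma^2\xi'')\cos\vartheta+(2\Gamma^2\xi'-4\xi''')\sin\vartheta\big]\eta\,d\sigma+(\xi''+\Gamma\xi')\,\eta'\big|_\Sigma .$$

By (21), all terms other than $\int x_0\eta$ are $O(a\delta^{-1/2})Q(\eta)^{1/2}$.

The function $\eta_0$ fails to be admissible only because $\eta_0'(0)=O(a/\delta)$. We remove this defect by a correction supported in $[0,1]$, whose $Q^{1/2}$-norm is $O(a/\delta)$. The corrected function represents $x_0$ up to $O(a/\delta)$ in the dual norm.

One more integration by parts gives $\int x_0\eta_0=\frac12\int aR\xi+O(a^2\delta^{-2})$. Therefore

$$\|x_0\|_*^2=\frac{a^2F(u)\sinh^2u}{8\Gamma^3}\,[1+O(\delta^{1/2})]\asymp a^2\delta^{-3}.$$

Now expand $b_x(x)=b_x(0)-2\beta x_0+r$. By (19) and $|x|\le Cah$, we have $\|r\|=o(a\delta^{-1/2})$, so $\|r\|_*=o(\|x_0\|_*)$.

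For the constant term, use $\int\eta=\int(\eta''+\Gamma\eta'+\eta)-\eta'(\Sigma)$. This gives $\|1\|_*\le C\Sigma^{1/2}$, and so $\rho\|1\|_*\le Ca\delta^{1/2}=o(1)$.

Since $2\beta^2\rho^2\|x_0\|_*^2=\epsilon(\Sigma)[1+o(1)]$, the lemma follows from (22). ∎

#### 4. Choice of the optimal extremal

We now prove Theorem 1. Put $k=\rho^2/2=4\Gamma|\bar S'(\Sigma)|$. The logarithmic derivatives of $k$ and $\epsilon$ are $O(\delta)$, and $\Theta-\Sigma=O(a/\delta)$. Both functions may therefore be evaluated at $t_0$, with relative error $o(1)$. By (8), $D=(K/k)[1+o(1)]$ for some MPEP.

*Infinite $\epsilon$.* Start from any MPEP and follow the level line $\Theta=t$ in the $(\Sigma,K)$ plane. Every point of this line is an admissible path for time $t$. Along it,

$$dK/d\Sigma=-\partial_\Sigma\Theta/\partial_K\Theta=o(k).$$

By (13) and (18), changing $\Sigma$ by $\pm\pi$ changes $4\Gamma\mathcal S$ by $\pm\pi(K-k)+o(k)$. Neither change can be negative, so $K/k\to1$.

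*Finite $\epsilon$.* Since $\partial_K(g_0^2)=O(a)$, the equation $K=g_0^2$ defines a single smooth curve $K(\Sigma)$, which contains all MPEPs. Put $\psi=2\phi-\pi/2$. On this curve, Lemmas 1 and 2 give

$$\frac Kk=1+\sin\psi+o(1),\qquad \frac{dK}{d\Sigma}=\rho^2[\cos\psi+o(1)],\qquad \frac{d\Theta}{d\Sigma}=1-\epsilon\cos\psi+o(1).\tag{24}$$

Moreover, $\Theta(\Sigma,K)=\Theta(\Sigma,0)+O(1)$, and $\Theta(\Sigma,0)$ increases with slope $1+O(a)$. So all candidates with bounded $t-t_0$ lie in a $\Sigma$-interval of bounded length.

On that interval we integrate (24) and the relation $4\Gamma\,d\mathcal S=-K\,d\Theta$. With $t=\Theta$ and a suitable integration constant $M_0$,

$$M=\psi-\epsilon\sin\psi+o(1),\qquad \frac{4\Gamma\mathcal S}k=\text{const}-t+\frac{\cos\psi}2+\frac\epsilon4\sin^2\psi+o(1).\tag{25}$$

Both relations hold in $C^1$. The limiting equation for $\psi$ is the stationarity condition in (15). At its roots, the last two explicit terms of (25) equal the bracket in (15).

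It remains to select the root. Let $0<M<2\pi$. Reflections of $\psi$ about $0$ and $2\pi$ preserve $\cos\psi$, so the minimizer in (15) lies in $[0,2\pi]$.

Put $\psi_*=0$ if $\epsilon\le1$. The function $\psi-\epsilon\sin\psi$ is non-positive on $[0,\psi_*]$ and at least $2\pi$ on $[2\pi-\psi_*,2\pi]$. Between these intervals it increases strictly. Hence the minimizer is unique and sweeps $(\psi_*,2\pi-\psi_*)$ as $M$ sweeps $(0,2\pi)$.

Each exact candidate is close to a limiting root, and there is an exact candidate close to the minimizing root. This proves (15) and (16).

If $\epsilon<1$, then $\Theta$ is a smooth function of $\Sigma$ with positive derivative, so $S$ is smooth.

If $\epsilon>1$, then on $[\psi_*,2\pi-\psi_*]$ we have

$$1-\epsilon\cos\psi\ge1-\psi_*\cot\psi_*>0 .$$

The minimizing branch is therefore a smooth graph over $t$. Near $M=0$ only the two branches with $\psi\approx\pm\psi_*$ compete. Their normalized slopes differ by $2\sin\psi_*+o(1)$, and their actions exchange order. They cross exactly once, which gives exactly one fold with the stated jump.

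Finally, by (18) and (24), $g_0$ has exactly one zero on the curve near each $\psi\equiv3\pi/2$. This zero is simple, and there are no others. Since the slope is $-g_0^2/4\Gamma$, the zero gives a plateau whenever it lies on the minimizing branch.

It does so for $\psi_*<\pi/2$, that is, for $\epsilon<\pi/2$. For $\epsilon>\pi/2$ it does not, and on the minimizing branch $|\sin\psi|\le\sin\psi_*=\psi_*/\epsilon<1$. ∎

In case (c) the zero-slope extremals of Refs. [3,4] thus still exist, but *they are not the most probable paths*.

#### 5. Critical wall position and return of the steps

Let $F_*=\max F$. Evaluating (14) gives $F_*\approx0.0987$, attained at $u\approx0.93$.

**Corollary.** *Let $\Omega_c(\Gamma)$ be the infimum of $\Omega$ over the walls for which $S$ has a fold at some $t>0$. Then, as $\Gamma\to0$,*

$$\Omega_c=(\Gamma/F_*)^{1/2}[1+o(1)]\approx3.18\,\Gamma^{1/2}.\tag{26}$$

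*Proof.* Fix $\kappa\in(0,1)$. If $\Omega^2F_*/\Gamma=1+\kappa$, Theorem 1 gives folds when $\Gamma t/2$ is near a maximizer of $F$. If $\Omega^2F_*/\Gamma\le1-\kappa$, it excludes folds along any sequence with $t\to\infty$.

For bounded $t$, rescale $q=q_{aw}y$ and map the time interval onto $[0,1]$. The action becomes proportional to

$$\int_0^1\big[y''+\Gamma t\,y'+t^2U'(q_{aw}y)/q_{aw}\big]^2 .$$

Its minimizers are bounded in $H^2$, by comparison with a parabola and Gronwall's inequality. As $q_{aw}\to0$, it is $C^2$-close on bounded sets to a uniformly convex quadratic functional. The minimizer is therefore unique and nondegenerate, and $S$ is smooth. ∎

Since $\Omega\propto q_{aw}^2$, the critical distance to the wall scales as $\Gamma^{1/4}$. The first folds appear at $t\approx1.87/\Gamma$, far from the first step.

For $\Gamma\ll\Omega^2\ll1$, the asymptotics of $F$ show that plateaus are absent between

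$$t_-\simeq\frac{45\pi}{8\Omega^2}\qquad\text{and}\qquad t_+\simeq\frac1\Gamma\ln\frac{8\Omega^2}{\pi\Gamma}.\tag{27}$$

They return after $t_+$. The staircase becomes smooth again after $t\simeq\Gamma^{-1}\ln(4\Omega^2/\Gamma)$.

The exit velocity follows the same law. By (7), $\dot q(t)=-K/[2\dot f(t)]$, and (10) and (20) give $\dot f(t)=-\rho e^u[1+o(1)]$. Away from folds, therefore,

$$\dot q(t)=\frac{\Gamma q_{aw}}{2(e^{\Gamma t}-1)}\,D\,[1+o(1)].\tag{28}$$

### C. Wall at an arbitrary position below the saddle

Let $I=\oint\dot q\,dq/2\pi$ be the action variable, and let $I_w$ be its value at energy $\Delta U$.

**Theorem 2.** *Fix the wall, and suppose that $\omega$ is not constant on $[0,\Delta U]$, which holds if $\beta\ne0$. Let $\Gamma\to0$ and $t\to\infty$ with $\Gamma t$ bounded. Then both one-sided derivatives of $S$ satisfy*

$$\frac{dS}{dt}=-\frac k{4\Gamma}[1+o(1)],\qquad\text{where }k>0\text{ solves}\quad t=\int_0^{I_w}\frac{dI}{\sqrt{\Gamma^2I^2+kI/\omega}} .\tag{29}$$

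*In particular, there are no plateaus in this range.*

Formula (29) is the slope suggested by energy diffusion. The point of the theorem is that the *exact* slope has no oscillation of comparable size. In a parabolic well, by contrast, it oscillates between zero and twice this value.

*Proof.* Here $\delta\asymp1/t$. Take any sequence of MPEPs, and let $m=\max|W|$, which tends to zero by (9). Since $K\le m^2$, system (10) gives

$$W'=-iW+O(m/t+m^2).$$

Hence $W$ stays within $m/4$ of a uniform rotation of radius $m$ on an interval of length $c\min(t,1/m)$. It follows that

$$c\,m^2\min(t,1/m)\le\int g^2d\tau\le C/t,$$

so $m\le C/t$.

Pass to a subsequence along which $\Gamma t\to s$ and $t^2K\to\hat K$. In the rotating frame, the equations for $Z$ and $tW$ have right-hand sides that are $O(1/t)$ and periodic in $\sigma$. By the averaging theorem [13], a further subsequence converges uniformly, in the slow time $\sigma/t$, to a solution of the averaged Hamiltonian system.

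The averaged Hamiltonian is invariant under joint rotations and joint reflections of $Z$ and $W$. Since $Z(0)=0$, the limits of $Z$ and $tW$ therefore stay on one fixed line. Let $A$ and $P$ be their coordinates on it, so that $E=A^2/2$. Using (5) and $I=A^2\langle b\sin^2\vartheta\rangle$, we find the conserved Hamiltonian

$$\bar{\mathcal F}=\frac I{A^2}\Big(sAP+\frac{P^2}2\Big)-\frac{\hat K}{2\omega}.$$

From now on a dot denotes the derivative in $\tau/t\in[0,1]$. Since $dI/dA=A/\omega$, and the average of $d\tau/d\sigma$ is $1/\omega$, Hamilton's equation for $A$ gives $\dot I=(I/A)(sA+P)$. Thus

$$\dot I^2/I=s^2I+\hat K/\omega+2\bar{\mathcal F}.\tag{30}$$

By (6), the limit runs from $I=0$ to $I=I_w$. Its action is

$$\lim\,t\!\int f^2d\tau=\int_0^1\frac{\omega(\dot I+sI)^2}I=2s\Delta U+\int_0^1\omega\Big(\frac{\dot I^2}I+s^2I\Big).\tag{31}$$

Let $\hat k=\lim t^2k$. We have

$$\frac{\omega\dot I^2}I+(s^2\omega I+\hat k)\ \ge\ 2\dot I\,\sqrt{\frac{\omega(s^2\omega I+\hat k)}I},$$

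and the integral of the right-hand side depends only on the endpoints. So (31) is minimal precisely when

$$\dot I=\sqrt{s^2I^2+\hat kI/\omega}.\tag{32}$$

By (29), this path has the required unit duration.

Exact paths attain this minimum in the limit. To see this, take $\hat k_1>\hat k$ and solve (10) with $Z(0)=0$, $K=\hat k_1/t^2$ and $|W(0)|^2=2K$. Then $\bar{\mathcal F}=0$, and by averaging the solution follows (32) with $\hat k_1$ in place of $\hat k$. It reaches the wall before time $t$, and becomes admissible after an initial wait at the bottom. Now let $\hat k_1\downarrow\hat k$.

The limit of the MPEPs must therefore obey (32). Comparison with (30) gives

$$(\hat K-\hat k)/\omega(I)+2\bar{\mathcal F}=0\qquad\text{for all }0<I<I_w .$$

Since $\omega$ is not constant, $\hat K=\hat k$. This holds for every subsequential limit of MPEPs, so (8) proves (29). ∎

## IV. ROADMAP FOR THE SUBJECT

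### A. Scientific directions

Three questions are left open here.

1. *Finite temperature.* We take $T\to0$ first. A step has height of order $|\bar S'|$, so it is resolved in the exponent only when $T$ is smaller than this. The prefactor, and the thermal rounding of the folds, are not calculated.
2. *A high wall at $\Gamma t\to\infty$.* The return of the steps is proved only for walls near the bottom.
3. *Moderate friction.* The fold near $t_1$ found in [3,4] lies outside our asymptotic range and is not contradicted.

### B. Applications

Reference [4] proposes to measure noise intensity and damping with high-quality resonators, partly on the basis of the parabolic approximation. In dimensional units, Theorem 1 shows that this approximation gives the correct shape of the late steps for a low wall only if

$$\frac{\Omega^2}{\Gamma\omega_0}F\Big(\frac{\Gamma t}2\Big)\ll1 .$$

At $t\sim1/\Gamma$ this is much stronger than the usual condition $\Omega\ll\omega_0$. The first few steps are unaffected.

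For $U=q-q^3/3$, a wall at a small distance $d$ from the bottom has $\Omega/\omega_0\simeq5d^2/48$. Equation (26) then gives

$$d_c\approx5.5\,(\Gamma/\omega_0)^{1/4}.$$

At quality factor $10^6$ this is about $0.17$, while the saddle is at distance $2$. For higher walls, (29) supplies the slope of the activation energy in the range $\omega_0^{-1}\ll t\lesssim\Gamma^{-1}$.

## V. CONCLUSIONS

At weak friction, anharmonicity is a singular perturbation of the stepwise escape law. For a wall near the bottom, the steps fold at $\epsilon=1$, lose their plateaus at $\epsilon=\pi/2$, and flatten with relative slope modulation below $\pi/\epsilon$. At long times $\epsilon$ decreases and the steps return. For every fixed wall below the saddle of a non-isochronous well, they are absent in the limit $1\ll t\lesssim1/\Gamma$. All these statements concern the global minimum of the action.
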